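# The largest efficiency loss that t-regression can suffer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a linear regression is fitted by maximum likelihood with t-distributed errors, the scale and the degrees of freedom being estimated, and that the true errors have some other distribution with finite variance. We ask how much precision can be lost in comparison with least squares. The corresponding worst-case efficiency is .864 for Wilcoxon's method and 1 for normal scores. For the t-likelihood we show that it lies between .998 and .999. No symmetry, unimodality or smoothness is assumed. The method therefore fails to dominate least squares, but by at most one fifth of one per cent. It is strictly better than least squares whenever the best-fitting t has at most 19 degrees of freedom, and at every nonnormal scale mixture of normals. The proof treats the likelihood equations as the constraints of a moment problem.

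**Key words:** *Chernoff–Savage property, degrees of freedom, Hodges–Lehmann bound, misspecified likelihood, moment problem, normal scale mixtures, robust regression*

## 1. Introduction and summary

A common way of protecting a regression against heavy tails is to replace the normal likelihood by a t-likelihood and let the data choose the degrees of freedom $m$; see Lange, Little and Taylor (1989). The errors are of course seldom exactly t-distributed. They might be skew, or bimodal, or short-tailed with a few outliers. Can the t-method then be worse than least squares, and by how much?

For rank methods such questions have classical answers. Hodges and Lehmann (1956) proved that the efficiency of Wilcoxon's method relative to the normal-theory one is never below .864. Chernoff and Savage (1958) proved that for normal scores it is never below 1. Zou and Yuan (2008) obtained a bound of about .70 for composite quantile regression. Efficiency at least 1 can also be reached by estimating a score function nonparametrically, as in Feng, Kao, Xu and Samworth (2024).

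Less is known for the t-likelihood. Its large-sample behaviour under a wrong error model has been studied by McDonald and Newey (1988) and Fiorentini and Sentana (2019), among others. Gagnon and Hayashi (2022) and Bryan, Zhou and Li (2024) compute efficiencies for given $m$ at particular error laws. Ng, Zhu, Zhang and Reid (2026) compare ways of estimating $m$. We know of no earlier bound for the likelihood method with estimated $m$ that holds uniformly over error distributions, and of no earlier decision on whether it has the Chernoff–Savage property.

This paper answers both questions. With $e(F)$ denoting the efficiency of the slope estimators relative to least squares at the error law $F$, we prove
$$.998\le\inf_F e(F)<.999. \tag{1.1}$$
Estimating $m$ is essential here. If $m$ is fixed at the popular value 4, the infimum is .36.

Section 2 sets up the framework and expresses the likelihood equations as moment conditions. Section 3 proves the lower bound. Section 4 gives a distribution at which least squares wins. Section 5 shows that the Chernoff–Savage property does hold among normal scale mixtures. Section 6 has further remarks, and the limit theorem behind $e(F)$ is proved in the appendix.

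## 2. The efficiency and the likelihood equations

Let $Y_i=x_i'\beta+\varepsilon_i$, with the pairs $(x_i,\varepsilon_i)$ i.i.d. The covariates have a finite nonsingular covariance matrix $D$ and are independent of the errors. The intercept is absorbed in the error law $F$. Throughout, $F$ has finite variance and no atom of mass greater than $\frac12$.

Let $g_m$ be the t-density with $m$ degrees of freedom, and $g_\infty$ the standard normal density. Put $\gamma=1/m$, $\theta=(\xi,\sigma,\gamma)$ and
$$f(y,\theta)=\sigma^{-1}g_m\bigl((y-\xi)/\sigma\bigr).$$
We allow $m_0\le m\le\infty$, where $m_0>1$ is fixed. Some lower limit is needed to keep the likelihood bounded. The estimators $(\hat\beta,\hat\theta)$ maximise $\sum_i\log f(Y_i-x_i'b,\theta)$ over $(b,\theta)$. Define
$$M(\theta)={\rm E}\log f(\varepsilon,\theta),\qquad
\psi_\theta(y)=\frac{y-\xi}{1+\gamma(y-\xi)^2/\sigma^2}.$$

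**Proposition 1.** *The function $M$ attains its maximum. If it does so at a single point $\theta$, then*
$$\sqrt n(\hat\beta-\beta)\to_d{\cal N}\{0,VD^{-1}\},\qquad
V={\rm E}\psi_\theta(\varepsilon)^2\big/\{{\rm E}\psi_\theta'(\varepsilon)\}^2 .$$

The proof uses standard arguments and is deferred to the appendix. Least squares has ${\rm Var}\,\varepsilon$ in place of $V$, so the efficiency for every linear combination of slopes is
$$e(F)={\rm Var}\,\varepsilon/V .$$
If $M$ has several maximisers, our statements about $e(F)$ are meant, and proved, for each of them. From now on $(\xi,\sigma,m)$ is a maximiser. When $m=\infty$ we have $e(F)=1$.

Suppose that $m$ is finite, and write
$$Z=\frac{\varepsilon-\xi}{\sigma\sqrt m},\qquad W=\frac1{1+Z^2},\qquad B=1-W,\qquad
a=\frac1{m+1},\qquad s={\rm E}B^2 .$$
Note that $0<a<\frac12$. With $\Psi$ the digamma function, introduce
$$h(b)=-\log(1-b)-b=\sum_{j\ge2}\frac{b^j}j,\qquad
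H(a)=\Psi\Bigl(\frac{m+1}2\Bigr)-\Psi\Bigl(\frac m2\Bigr)-a .$$
In terms of $\tau=\sigma\sqrt m$, the log-density is, apart from a constant,
$$\log\Gamma(\tfrac{m+1}2)-\log\Gamma(\tfrac m2)-\log\tau+\tfrac{m+1}2\log W .$$
Differentiating its expectation with respect to $\xi$, $\tau$ and $m$ gives
$${\rm E}ZW=0,\qquad {\rm E}B=a,\qquad {\rm E}h(B)\ge H(a). \tag{2.1}$$
The last relation is an equality when $m>m_0$.

Next, $\psi_\theta(\varepsilon)=\tau ZW$, $(ZW)^2=B-B^2$ and $\psi'_\theta(\varepsilon)=1-3B+2B^2$. Hence
$$e(F)={\rm Var}\,Z\;\frac{(1-3a+2s)^2}{a-s}. \tag{2.2}$$
Here $a^2\le s<a$. In particular ${\rm E}\psi_\theta'(\varepsilon)\ge(1-a)(1-2a)>0$.

**Lemma 1.** *The ratio $H(a)/a^2$ is increasing, and*
$$\frac{2a^2}{1-a}-\frac{a^2}2\le H(a)\le\frac{2a^2}{1-a}-\frac{a^2}2+\frac{a^4}4 . \tag{2.3}$$

**Proof:** The integral formula for the digamma function gives
$$H(a)+a=2\int_0^\infty \frac{e^{-my}}{1+e^{-y}}\,dy .$$
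Insert $m=1/a-1$ and use $2e^y/(1+e^{-y})-1=2(e^y-1)-\tanh(y/2)$. This yields
$$H(a)=\frac{2a^2}{1-a}-a\int_0^\infty e^{-y}\tanh(ay/2)\,dy .$$
Now $y-y^3/3\le\tanh y\le y$ for $y\ge0$, and $(\tanh y)/y$ is decreasing. ∎

We also need to know when the corner $\gamma=0$ can be excluded. The one-sided score there is $\frac14z^4-\frac12z^2-\frac14$, see Hjort (1994, section 2), so the kurtosis is the relevant quantity.

**Lemma 2.** *If the kurtosis of $F$ exceeds 3, or is infinite, every maximiser has finite $m$.*

**Proof:** For $\gamma=0$ the best $\xi$ and $\sigma$ are the mean and the standard deviation. Let $z$ be $\varepsilon$ standardised by these. Then
$$\log\frac{g_m(z)}{g_\infty(z)}=-\frac\gamma4+O(\gamma^2)
+\frac{\gamma z^2-\log(1+\gamma z^2)}{2\gamma}-\frac12\log(1+\gamma z^2),$$
where the remainder does not depend on $z$. Divide by $\gamma$, take expectations, and let $\gamma\to0$. Fatou's lemma applies to the nonnegative fraction and dominated convergence to the last term. The lower limit is at least $({\rm E}z^4-3)/4>0$. ∎

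## 3. Calculating the lower bound

Our programme is to bound (2.2) from below over all laws of $Z$ that satisfy (2.1). As usual in moment problems (Karlin and Studden, 1966), we integrate a suitable pointwise inequality. Let
$$k(p)=\int_0^1\frac{rp\,dr}{(1-r)p+r}=\frac{p^2\log p}{(p-1)^2}-\frac p{p-1},\qquad p>0 .$$
The integral shows that $k$ is increasing and concave, with $k(0+)=0$, $k(1)=\frac12$ and $k'(p)\le1/p$. Its tangent at $p$ has the nonnegative coefficients
$$A_p=k'(p)=\frac{p+1}{(p-1)^2}-\frac{2p\log p}{(p-1)^3},\qquad C_p=k(p)-pA_p .$$

**Lemma 3.** *For all positive $w$ and $p$,*
$$w-1-\log w\le A_p\frac{(w-1)^2}w+C_p(w-1)^2 .$$

**Proof:** The left side equals $(w-1)^2k(1/w)$, and $k$ lies below its tangents. ∎

**Theorem 1.** *For every $F$ we have $e(F)>.998$. If $m\le19$, then $e(F)>1$.*

**Proof:** We may take $m$ finite.

*(i) Reduction to the weights.* Put $w=W/(1-a)$, which has mean 1, and let
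$$t={\rm E}(w-1)^2,\qquad J={\rm E}\frac{(w-1)^2}w={\rm E}\frac1w-1,\qquad K={\rm E}(w-1-\log w).$$
Then $K={\rm E}h(B)-h(a)$. By (2.1) and (2.3),
$$K\ge a^2+\sum_{j\ge3}\Bigl(2-\frac1j\Bigr)a^j\ge a^2+\frac53\,\frac{a^3}{1-a},$$
that is,
$$(1-a)K\ge a^2(1+\tfrac23a). \tag{3.1}$$
Write $\lambda=(a-s)/(1-a)$, so that $0<\lambda\le a$. Direct substitution gives
$$(1-a)t=a-\lambda,\qquad 1+t=\frac{1-\lambda}{1-a},\qquad
e(F)=(1-a)\,{\rm Var}\,Z\;\frac{(1-2\lambda)^2}\lambda. \tag{3.2}$$

*(ii) Two bounds for the variance.* Define $u\le2$ by
$$\lambda=\frac a{1+(2-u)a}.$$
By (2.1), ${\rm Cov}(Z,ZW)=a$ and ${\rm Var}(ZW)=(1-a)\lambda$. The Cauchy–Schwarz inequality and (3.2) give
$$e(F)\ge\{a(1-2\lambda)/\lambda\}^2=(1-ua)^2. \tag{3.3}$$
This settles the case $u<0$. Assume henceforth that $0\le u\le2$.

The second bound takes care of asymmetry. Since ${\rm E}Zw=0$, we have ${\rm Cov}(Z,w)=-{\rm E}Z$. Therefore $({\rm E}Z)^2\le t\,{\rm Var}\,Z$. Also ${\rm E}Z^2={\rm E}(1/W)-1=(a+J)/(1-a)$. Hence
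$${\rm Var}\,Z\ge\frac{{\rm E}Z^2}{1+t}=\frac{a+J}{1-\lambda},$$
and consequently
$$e(F)\ge\frac{(1-a)(a+J)}{q(\lambda)},\qquad
q(\lambda)=\frac{\lambda(1-\lambda)}{(1-2\lambda)^2}=\frac14\Bigl\{\frac1{(1-2\lambda)^2}-1\Bigr\}. \tag{3.4}$$

*(iii) An inequality in two variables.* Put
$$P=\frac{2-u}{1+(2-u)a},\qquad Q=1+\frac u{1-ua}+\frac1{(1-ua)^2}.$$
Then
$$(1-a)t=a-\lambda=a^2P,\qquad q(\lambda)=a(1-a)+a^2Q\ge a .$$
Thus (3.4) says that
$$(1-a)J\le a^2Q-\{1-e(F)\}q(\lambda).$$

Suppose that the theorem fails. Then either $a<\frac1{20}$ and $e(F)\le.998$, or $a\ge\frac1{20}$ and $e(F)\le1$. Let
$$d(a)=\max\{.16-3.2a,\,0\}.$$
This vanishes for $a\ge\frac1{20}$, and $d(a)\le.002/a$ by the inequality of arithmetic and geometric means. So in both cases $(1-a)J\le a^2\{Q-d(a)\}$. Lemma 3 gives $K\le A_pJ+C_pt$. Together with (3.1) this implies, for every $p>0$, that
$$G_p(a,u):=1+\tfrac23a-A_p\{Q-d(a)\}-C_pP\le0. \tag{3.5}$$
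It remains to find, for each $(a,u)$, a $p$ that violates (3.5).

*(iv) Reduction to finitely many points.* For fixed $a>0$, $P$ is linear and $Q$ is convex in $\lambda$. Hence $G_p$ is concave in $\lambda$, and $\lambda$ is monotone in $u$. For fixed $u$, both $P$ and $Q$ are convex in $a$. Hence $G_p$ is concave in $a$ on either side of $\frac1{20}$.

It follows that on a rectangle lying on one side of $a=\frac1{20}$, the function $G_p$ is positive as soon as it is positive at the four corners. The tables give $10^4G_p$, rounded to the nearest integer, at the left and right end points of each $u$-interval. The first covers $0\le a\le\frac13$.

| $u$ | $p$ | $A_p$ | $C_p$ | $a=0$ | $a=1/20$ | $a=1/3$ |
|---|---|---|---|---|---|---|
| [0, .5] | 3/2 | .268837 | .245930 | 135, 20 | 485, 7 | 3894, 1590 |
| [.5, .6] | 5/3 | .253212 | .270641 | 15, 33 | 63, 3 | 1818, 1251 |
| [.6, .8] | 2 | .227411 | .317766 | 2, 183 | 78, 99 | 1656, 515 |
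| [.8, 1] | 3 | .176041 | .443755 | 27, 563 | 172, 543 | 1464, 532 |
| [1, 1.4] | 5 | .123525 | .647120 | 21, 2115 | 266, 2041 | 1501, 166 |
| [1.4, 2] | 10 | .072631 | 1.005272 | 1615, 7211 | 1818, 7096 | 2010, 601 |

The second covers $\frac13\le a\le\frac12$ with $u\le1.85$.

| $u$ | $p$ | $A_p$ | $C_p$ | $a=1/3$ | $a=1/2$ |
|---|---|---|---|---|---|
| [0, 1] | 5 | .123525 | .647120 | 1986, 1501 | 4392, 372 |
| [1, 1.2] | 10 | .072631 | 1.005272 | 1233, 1677 | 1547, 144 |
| [1.2, 1.4] | 25 | .0334965 | 1.61362 | 96, 1762 | 679, 266 |
| [1.4, 1.55] | 50 | .0179160 | 2.15712 | 157, 2261 | 371, 457 |
| [1.55, 1.7] | 100 | .0093558 | 2.75299 | 656, 3755 | 634, 840 |
| [1.7, 1.85] | 400 | .0024434 | 4.04168 | 949, 6140 | 1403, 2723 |

All entries are positive, so (3.5) is contradicted in these regions.

*(v) The remaining strip.* Let $\frac13\le a<\frac12$ and $\rho=2-u\le.15$. If $\rho=0$, then $t=0$ and $K=0$, contrary to (3.1). Otherwise $P\le\rho$. Since $1-ua\ge\rho/2$, we also have $Q\le4/\rho^2+4/\rho\le5/\rho^2$. Choose $p=5/\rho^3$. Then
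$$A_pQ+C_pP\le\rho\,k(p)\le\rho\{\tfrac12+\log(5/\rho^3)\}.$$
The last expression increases on $(0,.15]$ and is below 1.18 at $\rho=.15$. But $1+\frac23a\ge\frac{11}9$, so (3.5) fails here too. ∎

## 4. A distribution at which least squares wins

The constant .998 cannot be replaced by 1. Let $F_\omega$ put mass $(1-\omega)/2$ at each of $\pm1$ and mass $\omega/2$ at each of $\pm7$.

**Theorem 2.** *Let $1<m_0\le66$. There is an $\omega$ between .002011 and .002012 for which $M$ has a unique maximiser and $e(F_\omega)<.99893$.*

**Proof:** For $\omega$ in this interval the kurtosis exceeds 4. By Lemma 2, every maximiser has finite $m$.

We use the following known fact. For fixed $m>1$, and a law with no atom of mass $m/(m+1)$ or more, the expected t log-likelihood has a unique maximiser in $(\xi,\sigma)$. See Kent and Tyler (1991), and Dudley, Sidenko and Wang (2008, section 9) for general laws. By symmetry, then, $\xi=0$.

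Thus $Z^2=c\varepsilon^2$ for some $c>0$, and $B$ takes the two values
$$B_1=\frac c{1+c},\qquad B_2=\frac{49B_1}{1+48B_1}.$$
Regard $a={\rm E}B$ as an increasing function of $c$, on the interval where $a<\frac12$. Set
$$\Delta(c)={\rm E}h(B)-H(a).$$
By (2.1), a maximiser has either $\Delta(c)=0$, or $m=m_0$ and $\Delta(c)\ge0$.

*(i) A root.* Take $c=1/70$, so that $B_1=1/71$ and $B_2=7/17$. Lemma 1 gives the following values.

| $\omega$ | $a$ | $10^4\,{\rm E}h(B)$ | $10^4H(a)$ |
|---|---|---|---|
| .002011 | .01488424 | 3.38961 | at least 3.39005 |
| .002012 | .01488464 | 3.39080 | at most 3.39037 |

Hence $\Delta(1/70)=0$ for some intermediate $\omega$, which we now fix. The corresponding $m=1/a-1$ lies between 66.1 and 66.2.

*(ii) This root is the maximiser.* We show that $\Delta'(c)<0$ at every root. Since $c\,dB/dc=B(1-B)$, and since $H'(a)\ge2H(a)/a$ by Lemma 1,
$$c\Delta'(c)=s-H'(a)(a-s)\le s\{1+2H(a)/a\}-2H(a). \tag{4.1}$$
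We have $B_1\le a$, and $h(a)\le H(a)/3$ by (2.3). At a root it follows that
$$\omega h(B_2)\ge\tfrac23H(a)\ge a^2 .$$

Now $B_1<\frac12$ gives $B_2<.98$ and $h(B_2)<3$, whence $a<.078$. This in turn gives $B_2<.81$ and $h(B_2)<.86$, whence $a<.042$. Therefore
$$a/B_2\le(1+48B_1)/49+\omega<\tfrac1{15},\qquad 2H(a)/a<4a .$$
For $0\le b<1$ we have $b^2\le2h(b)/(1+\frac23b)\le2h(b)(1-\frac25b)$. Thus, at a root,
$$s\le2H(a)-\tfrac45B_2\,\omega h(B_2)\le2H(a)(1-\tfrac4{15}B_2)\le2H(a)(1-4a).$$
The right side of (4.1) is therefore negative.

So $1/70$ is the only root, and $\Delta$ is negative to the right of it. Since $m_0\le66$, this also excludes $m=m_0$.

*(iii) The efficiency.* At $c=1/70$ the three quantities in (2.2) are linear in $\omega$. Evaluation at the two end points gives
$${\rm Var}\,Z<.0156654,\qquad 1-3a+2s<.956426,\qquad a-s>.0143453 .$$
Hence $e(F_\omega)<.99893$. ∎

Theorems 1 and 2 combine to the following.

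**Result.** *For any lower limit $m_0\in(1,66]$ on the degrees of freedom, the worst-case efficiency of t-likelihood regression relative to least squares is at least .998 and less than .99893.*

## 5. Normal scale mixtures

The example combines a very short-tailed centre with rare outliers. Nothing of this kind can happen when the errors are normal with randomly varying variances.

**Theorem 3.** *Let $\varepsilon=\mu+SN$, where $N$ is standard normal and $S$ is positive, nonconstant and independent of $N$, with ${\rm E}S^2<\infty$. Then $e(F)>1$.*

**Proof:** The kurtosis exceeds 3, so $m$ is finite. By Theorem 1 we may assume $a<\frac1{20}$. The uniqueness fact quoted in section 4 gives $\xi=\mu$. Conditionally on $S$, therefore, $Z$ is normal with mean zero and some variance $v$.

Let $a_v$, $s_v$ and $r_v$ be the conditional means of $B$, $B^2$ and $B^3$. Gaussian integration by parts, applied to $ZW$ and to $Z^3W^2$, gives
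$$a_v=v(1-3a_v+2s_v),\qquad s_v=v(3a_v-7s_v+4r_v).$$
Eliminate $v$ and use $a_vr_v\ge s_v^2$. This gives $s_v(1+4a_v)\ge3a_v^2$. The function $3a^2/(1+4a)$ is convex, so Jensen's inequality yields
$$s\ge s_1:=3a^2/(1+4a).$$

Comparison of power series shows that $b/(1-b)\ge b+3h(b)-\frac12b^2$. By (2.1) and (2.3),
$${\rm Var}\,Z={\rm E}\frac B{1-B}\ge a+\tfrac92a^2+6a^3-\tfrac12s .$$
In view of (2.2) it suffices to prove positivity of
$$(a+\tfrac92a^2+6a^3-\tfrac12s)(1-3a+2s)^2-(a-s).$$
For $s_1\le s\le a$ the first factor is positive and $0<1-3a+2s<1$, so this expression increases with $s$. At $s_1$ it equals
$$\frac{a^3\,(3-33a-264a^2-300a^3+576a^4+864a^5)}{(1+4a)^3},$$
which is positive for $a\le\frac1{20}$. ∎

## 6. Additional remarks

*6A. Fixed degrees of freedom.* Inequality (3.3) uses only the first two equations of (2.1). Since $u\le2$, the t-method with a fixed $m>1$ and estimated scale has efficiency at least
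$$(1-2a)^2=\Bigl(\frac{m-1}{m+1}\Bigr)^2 .$$
Equality holds when $\varepsilon=\pm1$ with equal probabilities. The worst case is thus .36 for $m=4$, and still only .81 for $m=19$.

*6B. Why the loss is so small.* The following calculation is informal and is not used in the proofs. Near the normal corner ${\rm E}h(B)\approx\frac32a^2$, and for symmetric errors (2.2) becomes
$$e(F)-1\approx\frac1a\,{\rm E}\Bigl\{2B^2+\frac{B^3}{1-B}-4h(B)\Bigr\}
=\frac1a\,{\rm E}\bigl\{-\tfrac13B^3+\tfrac15B^5+\cdots\bigr\}.$$
The quadratic terms cancel, because the kurtosis governs both the choice of $m$ and the gain from downweighting. Only residuals of intermediate size contribute appreciably to the loss.

*6C. Smooth densities.* The atoms in Theorem 2 are inessential. Convolve $F_\omega$ with a normal law of small variance. The bound (A.1) below keeps the maximisers in a fixed compact set, on which $M$ converges uniformly as that variance tends to zero. The maximisers therefore converge to the one found in section 4, and the efficiencies converge too. So (1.1) also holds with the infimum restricted to smooth positive densities.

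*6D. What is not covered.* We have not determined the infimum beyond the stated bounds. The results concern slopes, with $F$ and the number of covariates fixed. For asymmetric errors the two methods generally estimate different intercepts. No claim is made for scale parameters or for multivariate responses.

## Appendix: Proof of Proposition 1

Centring the covariates only shifts the intercept, so assume ${\rm E}x=0$. Write $c=b-\beta$ and $r=\varepsilon-\xi-x'c$, and let $R\ge1$ be the Euclidean norm of $(1,\xi,c')$.

*Compactness.* The numbers $g_m(0)$ are bounded, and
$$(m+1)\log\Bigl(1+\frac{z^2}m\Bigr)\ge(m_0+1)\log\Bigl(1+\frac{z^2}{m_0+1}\Bigr).$$
So for a constant $L$ and all allowed $m$, the log-density of one observation is at most
$$L-\log\sigma-(m_0+1)\log^+(|r|/\sigma).$$

Choose $\pi_1$ strictly between $1/(m_0+1)$ and $\frac12$. Independence and the condition on atoms give $\inf_{\xi,c}\Pr\{|r|\ge\delta\}>\pi_1$ for small $\delta>0$. No nontrivial linear combination of $(\varepsilon,1,x')$ vanishes almost surely. By compactness of the unit sphere we may therefore also arrange that $\inf_{\xi,c}\Pr\{|r|\ge\delta R\}>\pi_2$, for some $\pi_2\in(0,\pi_1)$.

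Half-spaces form a Glivenko–Cantelli class. Hence, almost surely, both inequalities hold for the empirical distribution when $n$ is large. The expected and the average log-likelihood are then bounded above by
$$L-\log\sigma-(m_0+1)\bigl\{(\pi_1-\pi_2)\log^+(\delta/\sigma)+\pi_2\log^+(\delta R/\sigma)\bigr\}. \tag{A.1}$$
This tends to $-\infty$, uniformly in $R$, as $\sigma\to0$ or $\sigma\to\infty$. It also tends to $-\infty$ as $R\to\infty$ with $\sigma$ in a compact interval. Thus the maximisers exist and lie in a fixed compact set.

*Consistency.* On that set the log-density is continuous in the parameters, also at $\gamma=0$. It is bounded in absolute value by a multiple of $1+\varepsilon^2+|x|^2$. The average log-likelihood therefore converges uniformly to ${\rm E}M(\xi+x'c,\sigma,\gamma)$. This limit is maximal only if $(\xi+x'c,\sigma,\gamma)$ almost surely equals the unique maximiser $\theta$ of $M$, which forces $c=0$. Hence $\hat c=\hat\beta-\beta\to0$ and $\hat\theta\to\theta$.

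*Limit distribution.* Whether or not $\hat\gamma$ lies on the boundary, the equation for the slopes is $\sum_ix_i\psi_{\hat\theta}(\varepsilon_i-x_i'\hat c)=0$. It can be written
$$\frac1{\sqrt n}\sum_{i=1}^nx_i\psi_{\hat\theta}(\varepsilon_i)
=\Bigl\{\frac1n\sum_{i=1}^nx_ix_i'\int_0^1\psi'_{\hat\theta}(\varepsilon_i-yx_i'\hat c)\,dy\Bigr\}\sqrt n\,\hat c. \tag{A.2}$$
The derivative $\psi'$ is jointly continuous and bounded by 1 in absolute value. By the uniform law of large numbers, the matrix in braces converges to $D\,{\rm E}\psi_\theta'(\varepsilon)$. This is nonsingular, by the remark after (2.2) when $m$ is finite and trivially when $m=\infty$.

Consider the components of $x\psi_\vartheta(\varepsilon)$, with $\vartheta$ in a compact neighbourhood of $\theta$ within the parameter space. They are rational functions of bounded degree in the data and the parameters, so they form a VC-subgraph class. A multiple of $|x|(1+|\varepsilon|)$ is a square integrable envelope, and the class is therefore Donsker (van der Vaart and Wellner, 1996, sections 2.5 and 2.6).

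Every member has mean zero, and the class is $L_2$-continuous in $\vartheta$. The left side of (A.2) is thus $n^{-1/2}\sum_ix_i\psi_\theta(\varepsilon_i)+o_p(1)$. The central limit theorem completes the proof. ∎

## References

Bryan, J., Zhou, H. and Li, D. (2024). Subscedastic weighted least squares estimates. arXiv:2404.00753.

Chernoff, H. and Savage, I.R. (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. *Annals of Mathematical Statistics* **29**, 972–994.

Dudley, R.M., Sidenko, S. and Wang, Z. (2008). Differentiability of M-functionals of location and scatter based on t likelihoods. arXiv:0801.3052.

Feng, O.Y., Kao, Y.-C., Xu, M. and Samworth, R.J. (2024). Optimal convex M-estimation via score matching. arXiv:2403.16688.

Fiorentini, G. and Sentana, E. (2019). Consistent non-Gaussian pseudo maximum likelihood estimators. *Journal of Econometrics* **213**, 321–358.

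Gagnon, P. and Hayashi, Y. (2022). Theoretical properties of Bayesian Student-t linear regression. arXiv:2204.02299.

Hjort, N.L. (1994). The exact amount of t-ness that the normal model can tolerate. *Journal of the American Statistical Association* **89**, 665–675. Also arXiv:2603.26862.

Hodges, J.L. and Lehmann, E.L. (1956). The efficiency of some nonparametric competitors of the t-test. *Annals of Mathematical Statistics* **27**, 324–335.

Karlin, S. and Studden, W.J. (1966). *Tchebycheff Systems: With Applications in Analysis and Statistics.* Interscience, New York.

Kent, J.T. and Tyler, D.E. (1991). Redescending M-estimates of multivariate location and scatter. *Annals of Statistics* **19**, 2102–2119.

Lange, K.L., Little, R.J.A. and Taylor, J.M.G. (1989). Robust statistical modeling using the t distribution. *Journal of the American Statistical Association* **84**, 881–896.

McDonald, J.B. and Newey, W.K. (1988). Partially adaptive estimation of regression models via the generalized t distribution. *Econometric Theory* **4**, 428–457.

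Ng, A., Zhu, S., Zhang, A.G. and Reid, N. (2026). Robust regression with Student's t: the role of degrees of freedom. arXiv:2603.00269.

van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

Zou, H. and Yuan, M. (2008). Composite quantile regression and the oracle model selection theory. *Annals of Statistics* **36**, 1108–1126.
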